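# Bias and Refinement of Mean Field Models with Boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** In loss networks, load balancers and threshold policies, the fast component is an unbounded count, such as a number of free circuits, and the mean field drift is discontinuous. The known $O(1/N)$ bias estimates do not apply to these systems. We determine the bias for this class, with any number of constraints, under stability and nondegeneracy conditions. In the transient regime the $1/N$ law is false. Each time the trajectory is released from a boundary, it acquires a bias of exact order $N^{-2/3}$. This bias is a universal Airy constant times a factor computed from one variance and from the jump in the acceleration of the trajectory. Adding it gives a refined approximation whose error is $1/N$ up to logarithms. In steady state the $1/N$ law survives: at a stable fixed point on a face of any codimension, expectations have a complete expansion in powers of $1/N$. Both results cover functions of the fast component, such as blocking probabilities.

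## 1 Introduction

A system of $N$ interacting objects is often studied through a differential equation, its mean field approximation [18]. When the drift is smooth, the error on expectations is of order $1/N$ [9, 26], and its leading term can be computed and removed [11]. Allmeier and Gast [1] extended this theory to systems coupled with a fast environment that has finitely many states.

Many of the systems that motivate two-timescale averaging have a different structure. In a loss network the fast variable is the number of free circuits. Under join-the-shortest-queue it is the number of idle servers. Such a variable is unbounded, and it is fast only while a constraint is saturated. When the constraint is released, it passes through null recurrence and becomes slow.

Hunt and Kurtz [16] described the fluid limits of these models; see also [10]. Finer results include central limit theorems for particular systems [8, 22], strong approximations for the time-dependent single server queue [20], and error probabilities when the fast variable mixes uniformly [19]. To our knowledge, the order of the bias was not known for the class.

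Cube-root corrections are known in other settings. Newell [21] found this scale in a diffusion analysis of one queue passing through saturation. The maximum of Brownian motion minus a parabola [3, 12, 17] governs maxima of random paths [2, 3]. It also governs exit probabilities of smooth density dependent chains [4, 25], with the same scale factor as below. Simpson and Kuske [23] studied the escape from a sliding surface under Gaussian noise by formal asymptotics. The appearance of this Brownian functional is therefore not new. What we prove is a general bias formula for fully coupled chains that evolve on the boundary.

**Contributions.** Theorem 1 gives the transient bias along any trajectory with finitely many nondegenerate changes of face:
$$\mathbb E X_t=\phi_t+N^{-2/3}v_t+O(N^{-1}\log^qN).$$
The vector $v$ solves the linearized equation and receives an explicit kick at each release. Releases persist under changes of parameters, so this failure of the $1/N$ law needs no tuning. Theorem 2 gives the steady-state expansion to all orders. Theorem 3 gives its first coefficient, and hence an $O(1/N^2)$-accurate approximation.

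**Methods and technical challenges.** As in [1], we correct test functions with solutions of a Poisson equation. The usual solution blows up at a release. We replace it with a boundary-layer equation that is smoothly solvable *across* null recurrence (Lemma 5). This turns the chain into a reflected process with error $1/N$, up to logarithms. A Skorokhod embedding then evaluates the mean reflection. The embedding loses only logarithms, because a minimum is unchanged by a reparametrization of time.

**Applicability.** With one constraint, our local hypotheses are sign and irreducibility conditions. With several, we use the induced chains and Lipschitz Lyapunov functions of [6]. Some hypothesis is needed, since fluid limits of loss networks need not be unique [15]. We do not treat grazing contacts or simultaneous events. For the model of [1], our transient bound is weaker than theirs by logarithmic factors.

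**Roadmap.** Section 2 defines the model and Section 3 states the results. Section 4 proves them, using two lemmas proved in the appendix. Section 5 treats join-the-shortest-queue.

## 2 Stochastic System and Mean Field Approximation

### 2.1 Model

Fix integers $d\ge k\ge0$ and $R\ge1$, a finite set $\mathcal Y$, and a compact convex set $\mathcal X\subset\mathbb R_+^k\times\mathbb R^{d-k}$ with nonempty interior. For each $N$, the Markov chain $(X_s,Y_s)$ lives in $(\mathcal X\cap N^{-1}\mathbb Z^d)\times\mathcal Y$. The first $k$ coordinates are the *constraints*, and $Z_i=NX_i\in\mathbb N$ for $i\le k$. There are finitely many transitions $(\ell,y')\in\mathbb Z^d\times\mathcal Y$, and
$$(X,Y)\to(X+\ell/N,\,y')\quad\text{at rate}\quad N\alpha_{\ell,y'}(X,\,Z\wedge R,\,Y).$$

The rates may depend arbitrarily on the counts below $R$. This allows blocking, trunk reservation and priority to idle servers. A switching surface is included by writing a signed count as $Z_+-Z_-$ and giving the unvisited states with $Z_+Z_->0$ the jump $(-1,-1)$. The case $k=0$ is the setting of [1].

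### 2.2 Induced Chains and Average Drifts

For $J\subset\{1,\dots,k\}$, let $\mathcal W_J=\mathbb N^J\times\mathcal Y$, with elements $w=(z_J,y)$, and let $|z_J|=\sum_{i\in J}z_i$. The fast component on the face $J$ is $W^J=(Z_J,Y)$. Let $\alpha^J$ be the rates with $z_i=R$ for $i\notin J$. In sums over transitions, $w'=(z_J+\ell_J,y')$. The induced generator and the drift are
$$K^J(x)g(w)=\sum_{\ell,y'}\alpha^J_{\ell,y'}(x,w)\big(g(w')-g(w)\big),\qquad f^J(x,w)=\sum_{\ell,y'}\alpha^J_{\ell,y'}(x,w)\,\ell .$$
When $K^J(x)$ has a unique stationary law $\pi^J(x)$, we write $\bar g(x)=\sum_w\pi^J_w(x)g(x,w)$. The average drift is $F^J=\overline{f^J}$.

An *observable* is a function $h(x,w)$ that is smooth in $x$, and such that $h$ and each of its $x$-derivatives are bounded by a polynomial in $|z_J|$.

### 2.3 Main Assumptions

**(A1)** Each $\alpha_{\ell,y'}(\cdot,z,y)$ is $C^\infty$ on $\mathbb R^d$ and nonnegative on $\mathcal X$. It vanishes if $z_i+\ell_i<0$ for some $i\le k$. Also $|\ell_i|\le R$ for $i\le k$.

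Let $I=J$ or $I=J\cup\{j\}$. The pair $(J,I)$ is *stable at* $x\in\mathcal X$ if the following two conditions hold, possibly after enlarging $R$.

- There are $c_0,r>0$ and a Lipschitz function $H$ on $\mathcal W_I$ with $H\ge c_0|z_J|$, and $K^I(x)H\le-1$ whenever $|z_J|>r$. If $I\neq J$, then $H$ depends on $z_j$ only through $z_j\wedge R$.
- If $I=J$, some state is accessible from all states. If $I\ne J$, there is $w_*\in\mathcal W_J$ such that, for all large $n$, the state $(z_j,w)=(n,w_*)$ is accessible from all states. This is required both for $K^I(x)$ and for the *free chain* on $\mathbb Z\times\mathcal W_J$, which uses the rates $\alpha^J$ at every level $z_j$.

We call $J$ stable if $(J,J)$ is. Stability is an open condition in $\mathcal X$, and stability of $(J,I)$ implies that of $J$. Lemma 4 shows that $F^J$ is smooth near a point where $J$ is stable.

The Lyapunov condition is empty for $J=\emptyset$. For $J=I=\{j\}$, with $\emptyset$ stable, it holds if $F^\emptyset_j<0$: take a multiple of $z_j+\chi_j(y)+C$, with $\chi$ as in Lemma 4. In any dimension, it holds if each $z_i$, $i\in J$, has negative drift whenever $z_i\ge R$: take a multiple of $(1+\sum_Jz_i^2)^{1/2}$.

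**(A2) Regular trajectory.** The path $\phi:[0,t]\to\mathcal X$ is continuous and has finitely many *event times* in $(0,t)$. On each interval between events, the set $J$ of vanishing constraints is constant and stable at $\phi_s$, and $\dot\phi=F^J(\phi)$. At an event $\tau$ the set changes from $J^-$ to $J^+$. The constraints vanishing at $\phi_\tau$ are $I=J^-\cup J^+$, and $(J^+,I)$ is stable at $\phi_\tau$. With $F^\pm=F^{J^\pm}$, one of the following holds at $\phi_\tau$.

- *Capture:* $J^+=J^-\cup\{i\}$, $J^-$ is stable, and $F^-_i<0$.
- *Exchange:* $J^+=(J^-\setminus\{j\})\cup\{i\}$, $J^-$ is stable, $F_i^-<0$ and $F^+_j>0$.
- *Release:* $J^+=J^-\setminus\{j\}$, $F_j^+=0$, and $b:=\nabla F^+_j\cdot F^+>0$.

**(A3) Stable fixed point.** There is $x_\infty\in\mathcal X$ whose set $J$ of vanishing constraints is stable at $x_\infty$, and $F^J(x_\infty)=0$. The Jacobian of $F^J$ along the face $\{x_J=0\}$ has all its eigenvalues in the open left half-plane. For each neighborhood of $x_\infty$, the mean time to reach it from any state is bounded by a polynomial in $N$.

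The last condition holds if every fluid limit converges to $x_\infty$. Indeed, tightness then gives a fixed time within which the neighborhood is reached with probability at least $1/2$, from every state and for all large $N$.

## 3 Main Results

We write $\tilde O(a_N)$ for a quantity that is $O(a_N\log^qN)$ for some $q$.

### 3.1 Transient Regime

For a two-sided standard Brownian motion $B$, let
$$\kappa=\mathbb E\max_{u\in\mathbb R}\big(B_u-u^2/2\big)=0.99619\ldots$$
This constant is an integral of Airy functions [3, 17]. At a release of $j$, let $\sigma^2$ be the asymptotic variance of the level of the free chain:
$$\sigma^2=\sum_w\pi^{J^+}_w\sum_{\ell,y'}\alpha^{J^+}_{\ell,y'}\,\big(\ell_j+\chi_j(w')-\chi_j(w)\big)^2 .$$
Here everything is evaluated at $\phi_\tau$, and $\chi$ solves $f^{J^+}+K^{J^+}\chi=F^+$. We have $\sigma^2>0$, because the free chain can go from $(0,w_*)$ to $(1,w_*)$.

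Define $v$ by $v_0=0$, by $\dot v=DF^J(\phi_s)v$ between events, and by the jumps
$$v_{\tau+}=v_{\tau-}+\frac{(v_{\tau-})_i}{F^-_i(\phi_\tau)}\,(F^+-F^-)(\phi_\tau)\qquad\text{at a capture or exchange,}\tag{1}$$
$$v_{\tau+}=v_{\tau-}+\kappa\,(\sigma/b)^{4/3}\,\big(\ddot\phi_{\tau+}-\ddot\phi_{\tau-}\big)\qquad\text{at a release.}\tag{2}$$
Rule (1) is the usual saltation rule for piecewise smooth flows [5]. Rule (2) is the source of the bias.

**Theorem 1.** *Assume (A1), (A2) and $X_0=\phi_0+O(1/N)$. Let $J$ be the set of vanishing constraints at $\phi_t$. For every observable $h$,*
$$\mathbb E\,h(X_t,W^J_t)=\bar h(\phi_t)+N^{-2/3}\,\nabla\bar h(\phi_t)\cdot v_t+\tilde O(1/N).$$

*Main elements of the proof.* Away from releases, the error $X-\phi$ follows the linearized dynamics, driven by a centered martingale. Near a release, $X_j$ is a reflected martingale with parabolic drift, on a time window of length $N^{-1/3}$. Its mean reflection exceeds the fluid one by a term of order $N^{-2/3}$. The details are in Section 4.3.

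If there is no release, then $v=0$ and the bias is $\tilde O(1/N)$. At the first release, $v_j$ jumps to $\kappa(\sigma^4/b)^{1/3}>0$. The bias of $X$ then has exact order $N^{-2/3}$, at least until the next event.

### 3.2 Steady-State Results

**Theorem 2.** *Assume (A1) and (A3), and let $(X_\infty,W^J_\infty)$ be distributed according to any stationary law of the chain. For every observable $h$ there are constants $C_1,C_2,\dots$ such that, for every $n$,*
$$\mathbb E\,h(X_\infty,W^J_\infty)=\bar h(x_\infty)+\sum_{m=1}^{n-1}\frac{C_m}{N^m}+O(N^{-n}).$$

*Main elements of the proof.* The stationary law puts superpolynomially small mass outside any neighborhood of $x_\infty$, so distant discontinuities play no role. Two local Poisson equations then express the bias of $h$ as $1/N$ times expectations of the same kind. Section 4.4 iterates this identity.

### 3.3 Steady-State Refinement

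Define
$$D_mg(x,w)=\frac1{m!}\sum_{\ell,y'}\alpha^J_{\ell,y'}(x,w)\,(\ell\cdot\nabla_x)^mg(x,w').$$
Let $G$ and $\chi$ solve $h+K^JG=\bar h$ and $f^J+K^J\chi=F^J$. Let $U$ solve $\nabla U\cdot F^J=\bar h(x_\infty)-\bar h$ on the face near $x_\infty$, and extend $U$ so that it does not depend on $x_J$.

**Theorem 3.** *Under the assumptions of Theorem 2, with all terms evaluated at $x_\infty$,*
$$C_1=\sum_w\pi^J_w\Big[\sum_{i\in J}z_i\big(\partial_i\bar h+\nabla U\cdot\partial_iF^J\big)+D_2U+D_1\big(G+\nabla U\cdot\chi\big)\Big].$$

Only $\nabla U$ and $\nabla^2U$ at $x_\infty$ are needed. Differentiating the equation for $U$ shows that they solve a linear system and a Lyapunov equation, as in [11]. The inner sum over $J$ has no counterpart in [1]. It records that the chain sits at distance $Z_J/N$ from the face.

## 4 Proofs

### 4.1 Generators and Martingale Estimates

An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(N^{-D})$ for every $D$. For random quantities, $\tilde O$ bounds are meant w.o.p. and uniformly in time. All the remainders below have moments polynomial in $N$, so these bounds pass to expectations.

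A *noise* is a compensated sum of jumps of the chain, each of size at most $\tilde O(1/N)$. Jumps occur at rate $O(N)$. The exponential martingale inequality (see [7]) and a union bound over a time grid therefore give, on bounded intervals,
$$|M_{s'}-M_s|=\tilde O\big(\sqrt{|s'-s|/N}+1/N\big),\qquad |X_{s'}-X_s|\le C|s'-s|+\tilde O(1/N)\tag{3}$$
for every noise $M$. We always stop Dynkin martingales when the a priori bounds first fail. This makes them noises, and w.o.p. it changes nothing.

While $Z_i\ge R$ for all $i\notin I$, the generator of the chain acts on functions of $(x,w)$, $w\in\mathcal W_I$, by
$$Lg(x,w)=N\sum_{\ell,y'}\alpha^I_{\ell,y'}(x,w)\big(g(x+\ell/N,w')-g(x,w)\big).$$

We use Harris's theorem [13] in the following form. Let $P$ be a Markov kernel on a countable set, and let $V\ge1$ have finite sublevel sets. Suppose that $P^nV\le C(\rho^nV+1)$ with $\rho<1$, and that some state with a self-loop is accessible from all states. Then there are a probability $\mu$ and $\eta_0>0$ such that $|P^ng-\mu g|\le Ce^{-\eta_0n}V$ whenever $|g|\le V$. The constants depend only on the drift bound and on a minorization over one sublevel set.

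### 4.2 The Fast Poisson Equations

Let $(J,I)$ be stable at $x_*$, and put $V=e^{\theta H}$. The function $H$ has bounded increments and the rates are continuous. So for small $\theta$, and all $x\in\mathcal X$ near $x_*$,
$$K^I(x)V\le-aV+C\,\mathbf 1_{\{|z_J|\le r\}}\tag{4}$$
for some $a>0$. The same holds for $V^2$. If $I\neq J$, we use the weight $V(R,\cdot)$ on $\mathcal W_J$.

Let $\mathcal B$ be the Banach space with norm $\sup|g|/V$. For $I\ne J$, let $\mathcal B_\eta$ be the space with norm $\sup e^{\eta z_j}|g|/V$. On both spaces, $K^I(x)$ is a bounded operator that depends smoothly on $x$. A smooth map $x\mapsto g(x,\cdot)\in\mathcal B$ is *tempered* if, on $\mathcal X$ near $x_*$, it and each of its derivatives are bounded by a polynomial in $|z_J|$.

For $x\in\mathcal X$ near $x_*$, we have the implication
$$|g|\le CV,\quad|K^I(x)g|\le C(1+|z_J|)^p\quad\Longrightarrow\quad|g|\le C'(1+|z_J|)^{p+1}.\tag{5}$$
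To see this, note that for a large constant $C_0$, the function $(C_0+H)^{p+1}$ has drift at most $-(C_0+H)^p/4$ on $\{|z_J|>r\}$. Apply Dynkin's formula to it and to $g$, up to the hitting time of $\{|z_J|\le r\}$. By (4), the contribution of paths not yet stopped tends to zero.

**Lemma 4.** *Let $J$ be stable at $x_*$. On a ball $\mathcal U$ around $x_*$, for every tempered $g$, there are a unique smooth function $\bar g$ and a tempered $G$ with $g+K^JG=\bar g$. On $\mathcal X$, $\bar g$ is the mean of $g$ under $\pi^J$. Moreover, $F^J_i=0$ on $\mathcal U$ for $i\in J$.*

*Proof.* By (4) and Harris's theorem, the chain $K^J(x)$ is $V$-geometrically ergodic, uniformly for $x\in\mathcal X$ near $x_*$. Hence $(G,\bar g)\mapsto\bar g-K^J(x_*)G$ is an isomorphism from $(\mathcal B/\text{constants})\times\mathbb R$ onto $\mathcal B$. It remains one for $x$ near $x_*$, with a smooth inverse. Differentiating the equation and applying (5) repeatedly shows that $G$ is tempered. Finally $f^J_i=K^Jz_i$, so $F^J_i=0$ by uniqueness. ∎

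We write $\chi$ for the solution with $g=f^J$. The next lemma replaces Lemma 4 when the fast chain is not ergodic. It is proved in Appendix A.1.

**Lemma 5.** *Let $(J,I)$ be stable at $x_*$, with $I=J\cup\{j\}$.*

*(i) Suppose that $F^J_j(x_*)=0$. There are a state $o\in\mathcal W_I$, a ball $\mathcal U$ around $x_*$, a tempered $\hat\chi$ and a smooth $\Gamma:\mathcal U\to\mathbb R^d$ such that*
$$f^I+K^I\hat\chi=F^J+\Gamma\,\mathbf 1_o\ \text{ on }\mathcal U,\qquad\Gamma_j(x_*)>0.\tag{6}$$
*At $x_*$, put $Q(w)=\sum\alpha^I_{\ell,y'}(\ell_j+\hat\chi_j(w')-\hat\chi_j(w))^2$. There are a constant $\Gamma'$ and a function $G$, bounded by a polynomial in $|z_J|$, such that*
$$Q+K^I(x_*)G=\sigma^2+\Gamma'\mathbf 1_o.\tag{7}$$

*(ii) Suppose that $F^J_j(x_*)>0$. There is a function $\Psi$ with $K^I(x_*)\Psi=F^J_j(x_*)$, such that $\Psi-z_j$ is bounded by a polynomial in $|z_J|$.*

### 4.3 Proof of Theorem 1: Transient Regime

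#### 4.3.1 Evolution on one face

**Lemma 6.** *Let $(J,I)$ be stable at $x_*$, and let $\mathcal U$ be a small ball around $x_*$. Let $T_1$ be a stopping time at which $|Z_J|=\tilde O(1)$. Consider a bounded time interval starting at $T_1$, up to the first time that $X\notin\mathcal U$ or $Z_i<R$ for some $i\notin I$. On this interval $|Z_J|=\tilde O(1)$. If $I=J$, there is also a noise $M$ with*
$$X_s=X_{T_1}+\int_{T_1}^sF^J(X_u)\,du+M_s+\tilde O(1/N).$$

*Proof.* By (4), $LV\le CN$. The maximal inequality gives $\sup V\le(V_{T_1}+CN)e^{\log^2N}$ w.o.p., so $H=\tilde O(1)$. For the second claim, apply Dynkin's formula to $x+\chi(x,w)/N$. Its image under $L$ is $f^J+K^J\chi+\tilde O(1/N)=F^J+\tilde O(1/N)$. ∎

**Lemma 7.** *Let $F$ be smooth, let $\dot\varphi=F(\varphi)$, and let $\Phi$ be the propagator of the equation linearized along $\varphi$. Suppose that between bounded stopping times $T_1\le T_2$,*
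$$\xi_s=\xi_{T_1}+\int_{T_1}^sF(\xi_u)\,du+M_s+\tilde O(1/N),$$
*where $M$ is a noise, and that $\xi_{T_1}-\varphi_{T_1}=\tilde O(N^{-1/2})$. Then $\xi-\varphi=\tilde O(N^{-1/2})$ on $[T_1,T_2]$. If also $T_m=s_m+\tilde O(N^{-1/2})$ for deterministic $s_1,s_2$, then*
$$\mathbb E[\xi_{T_2}-\varphi_{T_2}]=\Phi(s_2,s_1)\,\mathbb E[\xi_{T_1}-\varphi_{T_1}]+\tilde O(1/N).$$

*Proof.* The first claim follows from (3) and Gronwall's lemma. Linearizing $F$ then costs $\tilde O(1/N)$, so
$$\xi_{T_2}-\varphi_{T_2}=\Phi(T_2,T_1)(\xi_{T_1}-\varphi_{T_1})+\Phi(T_2,s_1)\int_{T_1}^{T_2}\Phi(s_1,u)\,dM_u+\tilde O(1/N).$$
Replacing $T_1,T_2$ by $s_1,s_2$ in the two prefactors costs $\tilde O(1/N)$. The integral is centered by optional stopping. ∎

Let $\Delta=X-\phi$. At a time $s$ that is not an event, with $J$ the current face, we prove that
$$\Delta_s=\tilde O(N^{-1/2}),\qquad|Z_J(s)|=\tilde O(1),\qquad\mathbb E\Delta_s=N^{-2/3}v_s+\tilde O(1/N).\tag{8}$$
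This holds at $s=0$. Split $[0,t]$ into finitely many short intervals $[s_0,s_1]$. On each, $\phi$ stays well inside one ball $\mathcal U$, and there is at most one event, in the interior. If there is an event $\tau$, the ball is centered at $x_*=\phi_\tau$.

We propagate (8) from $s_0$ to $s_1$. If there is no event, Lemmas 6 and 7 do so. In particular, they show that w.o.p. the chain neither leaves $\mathcal U$ nor approaches another constraint.

#### 4.3.2 Captures and exchanges

Let $\phi^\pm$ be the solutions of $\dot\phi^\pm=F^\pm(\phi^\pm)$ through $(\tau,x_*)$, continued on both sides of $\tau$. Put $\Delta^\pm=X-\phi^\pm$. Let $T$ be the first time after $s_0$ that $Z_i<R$.

Up to $T$, Lemmas 6 and 7 give $\Delta^-=\tilde O(N^{-1/2})$. Since $F_i^-(x_*)<0$, it follows that $T=\tau+\tilde O(N^{-1/2})$. Hence
$$\mathbb E\Delta^-_T=N^{-2/3}v_{\tau-}+\tilde O(1/N).$$
Since $X_i(T)=O(1/N)$, we also have
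$$(\Delta^-_T)_i=-F_i^-(x_*)(T-\tau)+\tilde O(1/N),\qquad\Delta^+_T=\Delta^-_T+(F^--F^+)(x_*)(T-\tau)+\tilde O(1/N).$$
Eliminating $T-\tau$ and using (1) gives $\mathbb E\Delta_T^+=N^{-2/3}v_{\tau+}+\tilde O(1/N)$. For a capture, Lemmas 6 and 7 applied to $J^+$ from time $T$ give (8) at $s_1$.

For an exchange, we must also show that $j$ leaves its boundary. Lemma 6 for $(J^+,I)$ gives $|Z_{J^+}|=\tilde O(1)$. On $[T,T+N^{-1/4}]$ we have $X-x_*=\tilde O(N^{-1/4})$. The function $\Psi$ of Lemma 5(ii) therefore satisfies $K^I(X)\Psi\ge F_j^+(x_*)/2$ there. By Dynkin's formula and (3),
$$Z_j(T+u)\ge F_j^+(x_*)Nu/2-\tilde O(\sqrt{Nu}+1),\qquad u\le N^{-1/4}.$$
Thus $Z_j\ge R$ on $[T',T+N^{-1/4}]$, for some $T'=T+\tilde O(1/N)$. Between $T$ and $T'$, $X$ moves by $\tilde O(1/N)$.

Apply Lemmas 6 and 7 to $J^+$ from $T'$. After $T+N^{-1/4}$, the coordinate $\phi^+_j$ is at least of order $N^{-1/4}$, while $\Delta^+=\tilde O(N^{-1/2})$. So $Z_j$ stays above $R$, and (8) holds at $s_1$.

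#### 4.3.3 Releases

Write $J=J^+$, $I=J^-$, $F=F^J$ and $c=F_j$. Take $\hat\chi$ and $\Gamma$ from Lemma 5(i), with $\Gamma_j>0$ on $\mathcal U$. Put
$$\gamma=\Gamma/\Gamma_j,\qquad\tilde F=F-c\,\gamma,\qquad\Lambda_s=\int_{s_0}^s\Gamma_j(X_u)\mathbf 1_o(W^I_u)\,du.$$

*Step 1: the fluid path.* Wherever $I$ is stable, averaging (6) against $\pi^I$ gives $F^I=F+\Gamma\pi^I_o$. The $j$-th coordinate of $F^I$ vanishes, so $F^I=\tilde F$ there. Hence $\phi|_{[s_0,\tau]}$ continues beyond $\tau$ as a solution $\phi^-$ of $\dot\phi^-=\tilde F(\phi^-)$, with $\phi^-_j=0$. Since $c(x_*)=0$, the path $\phi$ is $C^1$ at $\tau$, and for $s\ge\tau$,
$$\ddot\phi_{\tau+}-\ddot\phi_{\tau-}=b\,\gamma(x_*),\qquad\phi_s-\phi^-_s=\tfrac b2(s-\tau)^2\gamma(x_*)+O((s-\tau)^3).\tag{9}$$
Both $c(\phi_s)$ and $c(\phi_s^-)$ equal $b(s-\tau)+O((s-\tau)^2)$. We take $[s_0,s_1]$ so short that this remainder is at most $b|s-\tau|/2$.

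*Step 2: reflection.* By Lemma 6, $|Z_J|=\tilde O(1)$ while $X\in\mathcal U$. For a smooth $g$, apply Dynkin's formula to $g+N^{-1}\nabla g\cdot\hat\chi$ and use (6):
$$g(X_s)=g(X_{s_0})+\int_{s_0}^s\nabla g\cdot F\,du+\int_{s_0}^s\nabla g\cdot\gamma\,d\Lambda+M^g_s+\tilde O(1/N).\tag{10}$$
The process $\Lambda$ is bounded and nondecreasing, and it increases only when $X_j=O(1/N)$. Taking $g=x_j$ gives
$$X_j(s)=X_j(s_0)+\int_{s_0}^sc(X_u)\,du+\Lambda_s+M_s+\tilde O(1/N).\tag{11}$$
Next take $\Theta(x)=x-x_j\gamma(x)$. It satisfies $D\Theta\,\gamma=O(x_j)$ and $D\Theta\,F=\tilde F\circ\Theta+O(x_j)$. So
$$\Theta(X_s)=\Theta(X_{s_0})+\int_{s_0}^s\tilde F(\Theta(X_u))\,du+M^\Theta_s+O\Big(\int_{s_0}^sX_j\,du\Big)+\tilde O(1/N).\tag{12}$$

*Step 3: a priori bounds.* Let $\omega=N^{-1/3}$ and $s_\pm=\tau\pm\omega\log^pN$, with $p$ chosen below. We work up to $s_+$, or up to the first time that $|X-\phi^-|>N^{-0.4}$ if that comes earlier.

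Given $s$, let $s'$ be the last time before $s$ that the fast chain is at $o$, or $s'=s_0$ if there is none. Then $X_j(s')=\tilde O(1/N)$, and $\Lambda$ is constant on $[s',s]$. If $s\le\tau-\omega$, then $c(X_u)\le-b(\tau-s)/4$ for $u\le s$. So (11) and (3) give
$$X_j(s)\le-\tfrac b4(\tau-s)(s-s')+\tilde O\big(\sqrt{(s-s')/N}+1/N\big)\le\tilde O\Big(\frac1{N(\tau-s)}\Big).$$
On $[\tau-\omega,s_+]$ we have $c(X)=\tilde O(\omega)$. The same argument, started at $s'\vee(\tau-\omega)$, gives $X_j=\tilde O(\omega^2)$ there.

Therefore $\int X_j\,du=\tilde O(1/N)$, and Lemma 7 applies to (12). It gives $X-\phi^-=\tilde O(N^{-1/2})$, so w.o.p. the stopping does not occur before $s_+$. It also gives
$$\mathbb E[\Theta(X_{s_\pm})-\phi^-_{s_\pm}]=N^{-2/3}v_{\tau-}+\tilde O(1/N).\tag{13}$$

Choose $q\ge0$ such that $X_j(s_-)\le\omega^2\log^qN$, and such that (3) holds for $M$ with the factor $\log^qN$. This $q$ does not depend on $p$. Set $p=q+2$.

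*Step 4: the critical window.* On $[s_-,s_+]$ we have $X-x_*=\tilde O(\omega)$, and the increments of every noise are $\tilde O(\omega^2)$. By (11), so are the increments of $\Lambda$. Then (10) gives $X_s-X_{s_-}=(s-s_-)F(x_*)+\tilde O(\omega^2)$. Consequently
$$c(X_s)=b(s-\tau')+\tilde O(\omega^2),\qquad\text{where }\tau'=s_--c(X_{s_-})/b.$$
The time $\tau'$ is known at time $s_-$. By Step 3 and (13),
$$\tau'-\tau=\tilde O(N^{-1/2}),\qquad\mathbb E[\tau'-\tau]=\tilde O(\omega^2).\tag{14}$$

Put $S_s=\frac b2(s-\tau')^2+M_s-M_{s_-}$. Since $\omega^3=1/N$, equation (11) becomes
$$X_j(s)=X_j(s_-)+S_s-S_{s_-}+\Lambda_s-\Lambda_{s_-}+\tilde O(1/N).$$
Recall that $X_j\ge0$ and that $\Lambda$ increases only when $X_j=O(1/N)$. It follows that
$$X_j(s_+)=S_{s_+}-\min\Big\{S_{s_-}-X_j(s_-),\ \min_{[s_-,s_+]}S\Big\}+\tilde O(1/N).$$
Indeed, the lower bound holds because $\Lambda$ is nondecreasing, and the upper bound follows by looking at the last visit to $o$. By the choice of $p$, both $S_{s_\pm}-S_{\tau'}$ exceed $\frac b3\omega^2\log^{2p}N$ w.o.p. Hence
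$$X_j(s_+)=S_{s_+}-\min_{[s_-,s_+]}S+\tilde O(1/N)\ \ge\ \tfrac b4\omega^2\log^{2p}N.\tag{15}$$

The predictable bracket of $M$ on the window satisfies
$$N(\langle M\rangle_s-\langle M\rangle_{s_-})=\int_{s_-}^sQ(W^I_u)\,du+\tilde O(\omega^2).$$
Take $G$ from (7). Dynkin's formula for $G/N$ gives $\int_{s_-}^sK^I(x_*)G\,du=\tilde O(\omega^2)$. The time spent at $o$ is also $\tilde O(\omega^2)$, by the bound on $\Lambda$. So (7) yields
$$N(\langle M\rangle_s-\langle M\rangle_{s_-})=\sigma^2(s-s_-)+\tilde O(N^{-2/3}).\tag{16}$$

The following lemma is proved in Appendix A.2.

**Lemma 8.** *Let $M$ be a noise satisfying (16) on $[s_-,s_+]$, where $s_+-s_-=\tilde O(\omega)$. Let $\tau'$ be a deterministic point of this interval, at distance at least $\omega\log N$ from both ends. Then*
$$\mathbb E\min_{s\in[s_-,s_+]}\Big\{\tfrac b2(s-\tau')^2+M_s-M_{s_-}\Big\}=-\kappa(\sigma^4/b)^{1/3}N^{-2/3}+\tilde O(1/N).$$

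We apply it conditionally on the state at time $s_-$. All the estimates on the window are uniform over the states that satisfy the bounds of Step 3. By (14), $\mathbb E(s_+-\tau')^2=(s_+-\tau)^2+\tilde O(1/N)$. Thus (15) gives
$$\mathbb EX_j(s_+)=\tfrac b2(s_+-\tau)^2+\kappa(\sigma^4/b)^{1/3}N^{-2/3}+\tilde O(1/N).$$

*Step 5: leaving the window.* At time $s_+$ we have $X=\Theta(X)+X_j\gamma(x_*)+\tilde O(1/N)$. Combining this with (9), (13) and the last display gives
$$\mathbb E\Delta_{s_+}=N^{-2/3}\big(v_{\tau-}+\kappa(\sigma^4/b)^{1/3}\gamma(x_*)\big)+\tilde O(1/N)=N^{-2/3}v_{\tau+}+\tilde O(1/N).$$
Apply Lemmas 6 and 7 to $J$ from time $s_+$, until $Z_j<R$. During this time $\Delta=\tilde O(N^{-1/2})$, so $c(X)\ge b\omega$. By (11) and (3), $X_j$ then cannot fall by more than $C\omega^2\log^{2q}N$. This is less than half the lower bound in (15), so w.o.p. $Z_j$ does not return below $R$. This proves (8) at $s_1$.

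#### 4.3.4 Observables

We now have (8) at time $t$, and also at $t'=t-N^{-1}\log^{p'}N$ for any fixed $p'$. Over $[t',t]$, $X$ moves by $\tilde O(1/N)$. So $W^J$ can be coupled with the frozen chain of generator $NK^J(X_{t'})$, with failure probability $\tilde O(1/N)$.

For $p'$ large, geometric ergodicity puts the frozen chain in equilibrium at time $t$, up to a negligible error. Thus $\mathbb Eh(X_t,W^J_t)=\mathbb E\bar h(X_t)+\tilde O(1/N)$. A Taylor expansion of $\bar h$ and (8) complete the proof. ∎

### 4.4 Proof of Theorems 2 and 3: Steady State

*Localization.* Let $\mathcal U$ be a small ball around $x_\infty$. Let $\mathcal U_0$ be a concentric ball of much smaller radius $\rho$.

Start from a state in $\mathcal U_0$, so that $H\le C\rho N$. While $|Z_J|>r$ we have $LH\le-N/2$. So w.o.p. $|Z_J|\le r$ at some time before $C\rho$, and $X$ has then moved by at most $C\rho$. From that time on, Lemmas 6 and 7 show that $X$ follows a solution of the exponentially stable equation on the face.

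Hence there is a fixed $t_0$ such that, w.o.p., $X$ stays in $\mathcal U$ on $[0,t_0]$ and $X_{t_0}\in\mathcal U_0$. By a union bound, $X$ stays in $\mathcal U$ for any polynomially long time, w.o.p.

By (A3), $\mathcal U_0$ is reached from any state in mean time at most $N^{p}$, for some $p$. It is therefore reached by time $N^{p+1}$ w.o.p. Applying this to a stationary chain gives $\mathbb P(X_\infty\notin\mathcal U)=O(N^{-D})$ for every $D$.

Stationarity of $(C_0+H)^{n+1}$, with the drift bound used for (5), then gives $\mathbb E|Z_J|^n=O(1)$ for all $n$. From now on, expectations are stationary and restricted to $\mathcal U$. The restriction changes them by $O(N^{-D})$.

*Recursion.* For a tempered $g$, multiply by a cutoff and expand $\mathbb ELg=0$ by Taylor's formula:
$$\mathbb E[K^Jg]=-\sum_{m=1}^{n}N^{-m}\,\mathbb E[D_mg]+O(N^{-n-1}).\tag{17}$$
Each $D_mg$ is tempered.

Let $h$ be tempered. On the face, set $U(x)=\int_0^\infty(\bar h(\varphi_s(x))-\bar h(x_\infty))\,ds$, where $\varphi$ is the flow of $F^J$. This function is smooth near $x_\infty$, because all $x$-derivatives of the flow decay exponentially. Extend it as in Section 3.3.

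The function $\bar h-\bar h(x_\infty)+\nabla U\cdot F^J$ vanishes on the face. It therefore equals $\sum_{i\in J}x_ia_i(x)$ for some smooth $a_i$, and $a_i=\partial_i\bar h+\nabla U\cdot\partial_iF^J$ at $x_\infty$. Also $\nabla U\cdot F^J=D_1U+K^J(\nabla U\cdot\chi)$. At every state of the chain in $\mathcal U$, we obtain
$$h=\bar h(x_\infty)+\frac1N\sum_{i\in J}z_ia_i-D_1U-K^J(G+\nabla U\cdot\chi).$$
Apply (17) to $G+\nabla U\cdot\chi$, and also to $U$, for which $K^JU=0$. This gives
$$\mathbb Eh=\bar h(x_\infty)+\frac1N\sum_{i\in J}\mathbb E[z_ia_i]+\sum_{m=1}^{n}N^{-m}\,\mathbb E\big[D_{m+1}U+D_m(G+\nabla U\cdot\chi)\big]+O(N^{-n-1}).$$
Every function on the right is tempered. Induction on $n$, over all tempered $h$, proves Theorem 2. Replacing the expectations of order $1/N$ by their limits proves Theorem 3. ∎

## 5 Example: Join-the-Shortest-Queue

Consider $N$ unit-rate exponential servers, each holding at most two jobs. Jobs arrive at rate $\lambda N$, with $\lambda<1$, and join a shortest queue. Let $x_1$ be the fraction of idle servers and $x_2$ the fraction with at most one job. Then $d=k=2$, $R=1$ and $\mathcal X=\{0\le x_1\le x_2\le1\}$. The transitions are as follows.

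| Jump $\ell$ | Rate divided by $N$ |
|---|---|
| $(-1,0)$ | $\lambda\mathbf 1_{\{z_1>0\}}$ |
| $(0,-1)$ | $\lambda\mathbf 1_{\{z_1=0,\,z_2>0\}}$ |
| $(1,0)$ | $x_2-x_1$ |
| $(0,1)$ | $1-x_2$ |

Start from the congested state $\phi_0=(0,a)$, with $0<a<\lambda$. On the face $J=\{1\}$, the number of idle servers is a stable M/M/1 queue, and $\dot\phi=(0,1-\lambda)$. The constraint is released at $\tau=(\lambda-a)/(1-\lambda)$.

After the release, $F^\emptyset=(x_2-x_1-\lambda,\ 1-x_2)$, and there is no further event. We find
$$b=1-\lambda,\qquad\sigma^2=2\lambda,\qquad\ddot\phi_{\tau+}-\ddot\phi_{\tau-}=(1-\lambda)(1,-1).$$
By Theorem 1, for $t>\tau$ the mean number of waiting jobs per server is
$$\mathbb E[1-X_2(t)]=\Big(1-\lambda+\kappa\Big(\frac{4\lambda^2}{1-\lambda}\Big)^{1/3}N^{-2/3}\Big)e^{-(t-\tau)}+\tilde O(1/N).$$
For $\lambda=0.9$ and $N=1000$, the correction term is about 32% of the mean field term.

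Theorem 3 can be checked on the Erlang loss system with $N$ circuits and load $\lambda N$, where $\lambda>1$. Let $z$ be the number of free circuits and $h=\mathbf 1_{\{z=0\}}$. Then $\bar h=1-(1-x)/\lambda$, $G=-z/\lambda$ and $U=0$. The theorem gives the blocking probability
$$1-\frac1\lambda+\frac1{N\lambda(\lambda-1)}+O(N^{-2}),$$
which is the classical expansion.

## 6 Conclusion

Boundaries leave the order of the bias unchanged at a stable fixed point. They also leave it unchanged, up to logarithms, through captures and exchanges. A release raises it to $N^{-2/3}$, with the coefficient (2).

We have not determined the best power of the logarithm in Theorem 1. The stationary bias around a periodic orbit that contains a release also remains open. We expect it to be of order $N^{-2/3}$.

## A Technical Lemmas and Proofs

### A.1 Proof of Lemma 5

Write states as $(z,w)$, where $z=z_j$ is the *level* and $w\in\mathcal W_J$. Let $K=K^I(x_*)$, and call its chain the *reflected chain*. It agrees with the free chain while $z\ge R$. Let $A=\{w:|z_J|\le r\}$, and fix $o=(n_*,w_*)$ with $n_*$ large. The weight $V(z,w)$ is within a constant factor of $V(w):=V(R,w)$, which we use for the free chain.

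Put $V_\eta=e^{-\eta z}V$. By (4), for some small $\eta_1$ and all $0<\eta\le\eta_1$, both chains satisfy $KV_\eta\le-\frac a2V_\eta+Ce^{-\eta z}\mathbf 1_A$. For a stopping time $T$, let $\nu_T(n)$ be the mean time spent in $\{n\}\times A$ before $T$. From any initial state $(z,w)$,
$$\mathbb E[V_\eta(z_T,w_T);T<\infty]+\frac a2\,\mathbb E\int_0^TV_\eta\,ds\le V_\eta(z,w)+C\sum_ne^{-\eta n}\nu_T(n).\tag{18}$$
Steps 1 to 5 treat the case $F_j^J(x_*)=0$.

*Step 1: the free chain.* Uniformize the chain. Its levels at successive visits to $w_*$ form a nondegenerate centered random walk. So $T_0=\inf\{s:z_s\le0\}$ is finite.

Kill this walk when it leaves the positive half-line. Its Green function at $(n,n)$ is $\sum_{m<n}u_+(m)u_-(m)$, where $u_\pm$ are the bounded renewal sequences of its ladder heights [24, §19]. So the mean number of visits to $(n,w_*)$ before $T_0$ is at most $Cn$.

From any state in $\{n\}\times A$, the chain reaches $(n,w_*)$ within a bounded number of steps, with probability bounded below. Hence $\nu_{T_0}(n)\le Cn$ from every initial state. By (18), for $z\ge1$,
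$$\mathbb EV(w_{T_0})+\mathbb E\int_0^{T_0}V_\eta\,ds\le C\big(e^{-\eta z}V(w)+1\big).\tag{19}$$

*Step 2: the ladder chain.* Define a kernel $P$ on $\{-R+1,\dots,0\}\times\mathcal W_J$ as follows. Run the free chain until its level is at most $-1$, and then add $1$ to the level. By (19), $P^nV\le C(e^{-\eta_1n}V+1)$.

Take a path of positive probability from $(0,w_*)$ to $(-1,w_*)$, and repeat it indefinitely. Along this path the ladder state is eventually constant. That state has a self-loop for $P$. It is accessible from every state, because $(0,w_*)$ is. Harris's theorem therefore applies to $P$, with some $\mu$ and $\eta_0$. From now on, $\eta<\min(\eta_0,\eta_1)$.

*Step 3: the reflected chain.* Let $T_o$ be the hitting time of $o$. We claim that $\nu_{T_o}(n)\le C(n+1)$.

For large $n$, start a round at a visit to $\{n\}\times A$, and end it at the next entrance into $\{z<R\}$. By Step 1, a round spends mean time at most $Cn$ in $\{n\}\times A$. By (19) and Markov's inequality, it ends in a fixed finite set with probability at least $1/2$. From that set, $o$ is reached along one of finitely many fixed paths, all below level $n$, with probability bounded below. So the mean number of rounds before $T_o$ is bounded. For the finitely many remaining $n$, the claim follows from the accessibility of $o$.

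Now (18) gives
$$\mathbb E\int_0^{T_o}V_\eta\,ds\le CV(w).\tag{20}$$
The chain spends infinite total time in $\{z<R\}$, so (20) also shows that $T_o<\infty$ almost surely.

*Step 4: inversion.* We show that $(\psi,\Gamma)\mapsto\Gamma\mathbf 1_o-K\psi$ is a bijection from $\mathcal B_\eta\times\mathbb R$ onto $\mathcal B_\eta$.

Suppose that $K\psi=\Gamma\mathbf 1_o$. Then $\psi$, stopped at $T_o$, is a martingale. It is bounded in $L^2$, by (4) for $V^2$. So $\psi\equiv\psi(o)$. Since $\psi$ decays in $z$, we get $\psi=0$ and $\Gamma=0$.

Now take $g\in\mathcal B_\eta$, and let $\varphi=\mathbb E\int_0^{T_o}g\,ds$ as a function of the initial state. By (20), $|\varphi|\le CV$. Also $g+K\varphi$ vanishes off $o$.

Put $\varphi_n(m,w)=\varphi(n+m,w)$ for $-R<m\le0$, and let $n_1=n_*+2R$. For $n>n_1$, the Markov property gives $\varphi_n=P\varphi_{n-1}+g_n$, where $|g_n|\le Ce^{-\eta n}V$ by (19). Iterating and using Step 2 with $\eta<\eta_0$,
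$$\varphi_n=P^{n-n_1}\varphi_{n_1}+\sum_{m=n_1+1}^nP^{n-m}g_m=\varphi_\infty+O(e^{-\eta n}V),\qquad\varphi_\infty=\mu\varphi_{n_1}+\sum_{m>n_1}\mu g_m.$$
So $\psi=\varphi-\varphi_\infty$ lies in $\mathcal B_\eta$, and $g+K\psi$ is a multiple of $\mathbf 1_o$.

By the open mapping theorem the bijection is an isomorphism. It remains one when $K$ is replaced by $K^I(x)$ with $x$ near $x_*$, and the inverse is smooth in $x$.

*Step 5: proof of (i).* The function $g=f^I+K^I\chi-F^J$ vanishes for $z\ge R$ and is tempered. Solve $g+K^I\psi=\Gamma\mathbf 1_o$ by Step 4, and put $\hat\chi=\chi+\psi$. Differentiating and applying (5) shows that $\hat\chi$ is tempered. This gives the identity in (6).

At $x_*$, the function $\Psi=z+\hat\chi_j$ satisfies $K\Psi=\Gamma_j\mathbf 1_o$ and $\Psi\ge-CV$. Suppose that $\Gamma_j(x_*)\le0$. Start at $o$ and stop at the hitting time of $(n,w_*)$, which is finite by Step 3. The negative part of the supermartingale $\Psi$ is bounded in $L^2$, so $\Psi(n,w_*)\le\Psi(o)$ for all large $n$. This is impossible, because $\Psi(n,w_*)\to\infty$. Hence $\Gamma_j(x_*)>0$.

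For (7), let $Q^J$ be defined like $Q$, with $\alpha^J$ and $\chi$ in place of $\alpha^I$ and $\hat\chi$. By Lemma 4, there is $G^J$ of polynomial growth with $Q^J+K^J(x_*)G^J=\sigma^2$.

The function $\psi$ is bounded both by $Ce^{-\eta z}V$ and by a polynomial in $|z_J|$. Taking the geometric mean of these bounds shows that $Q-Q^J\in\mathcal B_{\eta/2}$. So $Q+KG^J-\sigma^2\in\mathcal B_{\eta/2}$. Step 4 with $\eta/2$, followed by (5), gives (7).

*Step 6: proof of (ii).* Now the level of the free chain tends to $+\infty$. So there is $n_2$ such that, from $(n+n_2,w_*)$, it stays above level $n$ forever with probability at least $1/2$.

By accessibility, from any state in $\{n\}\times A$ the reflected chain can reach a state $(n',w_*)$ with $n'\ge(n\vee R)+n_2$. It does so within a bounded number of steps and with probability bounded below, uniformly in $n$. Hence $\nu_\infty(n)\le C$, and (18) gives $\mathbb E\int_0^\infty V_\eta\,ds\le CV$.

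The function $g=K(z+\chi_j)-F^J_j(x_*)$ vanishes for $z\ge R$ and has polynomial growth. Then $\psi=\mathbb E\int_0^\infty g\,ds$ satisfies $|\psi|\le CV$ and $K\psi=-g$. By (5) it has polynomial growth in $|z_J|$. Take $\Psi=z+\chi_j+\psi$. ∎

### A.2 Proof of Lemma 8

By (3), restricting the minimum to a grid of mesh $1/N$ costs $\tilde O(1/N)$. Put
$$m_n=N(M_{s_-+n/N}-M_{s_-})/\sigma,\qquad n\le\bar n=\lfloor N(s_+-s_-)\rfloor=\tilde O(N^{2/3}).$$
After a stopping that w.o.p. does not occur, the increments $\xi_n$ of this martingale are surely bounded by some $\beta=\tilde O(1)$. The difference between $\sum_{i\le n}\xi_i^2$ and the continuous-time bracket is a martingale with increments $\tilde O(1)$. Azuma's inequality and (16) then give
$$\sum_{i\le n}\xi_i^2=n+\tilde O(N^{1/3}).$$

By the Skorokhod embedding for martingales [14, Appendix I], we may realize $m_n=B(T_n)$ for a Brownian motion $B$. Given the past, $T_n-T_{n-1}$ is the exit time of $B-B(T_{n-1})$ from a randomized subinterval of $[-\beta,\beta]$. The variables $T_n-T_{n-1}-\xi_n^2$ are thus martingale differences with exponential tails on the scale $\beta^2$. Bernstein's inequality gives $T_n=n+\tilde O(N^{1/3})$.

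Let $n_0=N(\tau'-s_-)$ and $\varrho(u)=\frac b{2N}(u-n_0)^2$. On the relevant range, $\varrho$ has slope $\tilde O(N^{-1/3})$. For $u\in[T_{n-1},T_n]$, we therefore have
$$|B_u-m_{n-1}|\le\beta,\qquad|\varrho(u)-\varrho(n-1)|=\tilde O(1).$$
It follows that
$$\min_{n\le\bar n}\big(\sigma m_n+\varrho(n)\big)=\min_{0\le u\le T_{\bar n}}\big(\sigma B_u+\varrho(u)\big)+\tilde O(1).$$

Substitute $u=n_0+(\sigma N/b)^{2/3}s$. By Brownian scaling,
$$\sigma B_u+\varrho(u)=\sigma B_{n_0}+(\sigma^4N/b)^{1/3}\big(B'_s+s^2/2\big),$$
where $B'$ extends to a two-sided Brownian motion. W.o.p. the range of $s$ contains an interval $[-c_0\log N,c_0\log N]$. The minimizer of $B'_s+s^2/2$ over $\mathbb R$ lies outside that interval with probability at most $Ce^{-c_1\log^3N}$.

Since $\mathbb EB_{n_0}=0$, the mean of the minimum is $-\kappa(\sigma^4N/b)^{1/3}+\tilde O(1)$. Dividing by $N$ proves the lemma. ∎
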